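\documentclass[11pt, a4paper,notitlepage]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\def\ex{{\rm E\,}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{prf}{\begin{proof}[\bf Proof]}{\end{proof}}

\begin{document}

\title{Nonparametric Volatility Density Estimation\\ at a Fixed Sampling Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A log price with stochastic volatility is observed at $n$ equidistant times, whose distance is held fixed. We show that the law of such data determines the whole continuous-time model when the hidden factor is a reversible Markov process.

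For a variance process of square-root type, with unknown coefficients of sufficiently high smoothness $\beta$, we find the minimax rates. They are $(\log n)^{-\beta}$ for the density of the spot variance and for its diffusion coefficient, and $(\log n)^{1-\beta}$ for its drift. The upper bound rests on the ground states of a family of Feynman--Kac operators, and the lower bound on complex dilation.
\end{abstract}

\section{Introduction}

Consider an asset whose log price $S$ and spot variance $V$ satisfy
\begin{equation}\label{eq:model}
dS_t=\mu\,dt+\sqrt{V_t}\,dW_t,\quad S_0=0,\qquad
dV_t=b(V_t)\,dt+\sqrt{2a(V_t)}\,dB_t ,
\end{equation}
with independent Brownian motions $W$ and $B$. The number $\mu$ and the functions $a$ and $b$ are unknown. We take $V$ stationary, with marginal density
\begin{equation}\label{eq:f}
f(v)\propto\frac1{a(v)}\exp\Big(\int_1^v\frac{b(u)}{a(u)}\,du\Big).
\end{equation}
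The data are $S_\Delta,S_{2\Delta},\ldots,S_{n\Delta}$. The process $V$ is never seen.

Van Es, Spreij and Van Zanten (2003) proposed to estimate the volatility density by deconvolution. They obtained the rate $(\log n)^{-2}$ for twice differentiable densities when $\Delta$ vanishes like a power of $n$. Later nonparametric work also lets $\Delta\to0$. See Comte and Genon-Catalot (2006) and Todorov and Tauchen (2012) for the density, and Comte et al.\ (2010), Kanaya and Kristensen (2016) and Bandi and Ren\`o (2018) for the coefficients. In that regime $V$ is nearly constant between observations.

For daily or weekly data a fixed $\Delta$ is the natural description. The returns then depend on $V$ only through its integrals over the sampling intervals. Genon-Catalot et al.\ (2000) treat parametric models in this setting. The nonparametric estimator of Van Zanten and Zareba (2008) targets the density of the integrated variance; see also the survey of Van Es et al.\ (2009). We know of no consistent nonparametric estimator of $f$, $a$ or $b$ for fixed $\Delta$, nor of a proof that they are identified. For a diffusion that is observed directly, these questions were answered by Hansen and Scheinkman (1995) and Gobet et al.\ (2004). Both papers start from the transition operator, which we cannot observe.

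We prove that the model is identified for every $\Delta>0$. This holds for reversible factors of any dimension and, under moment conditions, for scalar diffusion models with leverage. Our main result gives the exact minimax rates for $f$, $a$ and $b$ over smoothness classes that extend the variance process of Heston (1993). The rate for $f$ is the one familiar from deconvolution with $\log\chi^2$ noise. Thus undoing the integration over time, with unknown dynamics, costs nothing in the rate.

Section~\ref{sec:con} explains the idea and defines the estimator. Section~\ref{sec:res} contains the three theorems and some comments. They are proved in Section~\ref{sec:proofs}, up to a number of lemmas to which Section~\ref{sec:tech} is devoted.

\section{Construction of the estimator}\label{sec:con}

Write $\theta=(a,b)$ and $Lg=ag''+bg'$. We use the bilinear form $(g,\tilde g)=\int g\tilde gf\,dv$, without complex conjugation, and the norm $\|\cdot\|$ of $L^2(f)$. For $k\ge0$ let
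\[
T_kg(v)=\ex\Big[\exp\Big(-k^2\int_0^\Delta V_t\,dt\Big)g(V_\Delta)\,\Big|\,V_0=v\Big].
\]
Since $V$ is reversible, $T_k$ is self-adjoint. Given $V$ the returns are independent and Gaussian. Hence, for integers $s,t\ge0$,
\[
\Phi_\theta(k,s,l,t):=(T_k^s1,T_l^t1)
=\Big|\ex e^{i\sqrt2\,\{kS_{s\Delta}+l(S_{(s+t)\Delta}-S_{s\Delta})\}}\Big|.
\]

Short time intervals are not available, so we use long ones. For large $s$ the function $T_k^s1$ is nearly proportional to the positive solution $\phi_k$, the \emph{ground state}, of
\begin{equation}\label{eq:eig}
-L\phi_k+k^2v\phi_k=\lambda_k\phi_k .
\end{equation}
We normalize it by $(\phi_k,1)=1$. In particular $\phi_0=1$ and $\lambda_0=0$. As $s,t\to\infty$,
\begin{equation}\label{eq:limits}
\begin{split}
\log\frac{\Phi_\theta(k,s,0,0)}{\Phi_\theta(k,s+1,0,0)}&\to\Delta\lambda_k,\\
\frac{\Phi_\theta(k,s,l,t)}{\Phi_\theta(k,s,0,0)\,\Phi_\theta(l,t,0,0)}&\to(\phi_k,\phi_l).
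\end{split}
\end{equation}
Moreover, integration by parts in (\ref{eq:eig}) gives
\begin{equation}\label{eq:loewner}
(\phi_k,v\phi_l)=\frac{\lambda_k-\lambda_l}{k^2-l^2}\,(\phi_k,\phi_l),\qquad k\ne l .
\end{equation}
So the data reveal the matrix of multiplication by $v$ on the span of the ground states, although these functions are themselves unknown. The spectral measure of multiplication by $v$ at the vector $1$ is $f(v)\,dv$. We can therefore hope to recover $f$ if the span is rich enough. For $a(v)=v$ and $b(v)=1-v$, for instance, $\phi_k$ is a multiple of $\exp\{(\frac12-\sqrt{k^2+1/4})v\}$, and the problem resembles Laplace inversion.

We work with the following class. Fix $M\ge2$ and integers $\beta\ge2$, $\bar\nu\ge1$.

\medskip
\noindent{\bf Condition V.} We have $a(v)=v\alpha(v)$ with $\alpha\in C^\beta[0,\infty)$, and $b\in C^{\beta-1}[0,\infty)$. Furthermore,
\begin{enumerate}
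\item $\alpha\ge1/M$, $|\alpha^{(j)}|\le M$ for $0\le j\le\beta$, and $|b^{(j)}|\le M$ for $1\le j\le\beta-1$;
\item $b(0)\ge1/M$ and $b(v)\le M-v/M$;
\item the Feller ratio $\nu=b(0)/\alpha(0)$ is at most $\bar\nu$.
\end{enumerate}

Let $\Theta$ be the set of such $\theta$. For $\theta\in\Theta$ the equation for $V$ has a pathwise unique nonnegative solution, which reflects instantaneously at zero if $\nu<1$. By (\ref{eq:f}), $f(v)\asymp v^{\nu-1}$ on $(0,1]$ and $f$ decays exponentially, uniformly over $\Theta$.

Put $N=\lfloor\log n\rfloor$. For $k,s,l,t\in\{0,\ldots,N\}$ let
\[
\hat\Phi(k,s,l,t)=\Big|\frac1{n-2N}\sum_{j=1}^{n-2N}
e^{i\sqrt2\,\{k(S_{(j+s)\Delta}-S_{j\Delta})+l(S_{(j+s+t)\Delta}-S_{(j+s)\Delta})\}}\Big|,
\]
and let $|\cdot|_N$ be the maximum norm over these $(N+1)^4$ arguments. Choose a finite set $\Theta_n\subset\Theta$ whose image under $\theta\mapsto\Phi_\theta$ is a $1/n$-net, in this norm, of the image of $\Theta$. Our estimator is
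\begin{equation}\label{eq:est}
\hat\theta=(\hat a_n,\hat b_n)\in\mathop{\rm argmin}_{\theta\in\Theta_n}|\Phi_\theta-\hat\Phi|_N ,
\end{equation}
and $\hat f_n$ is the corresponding density (\ref{eq:f}).

\section{Results}\label{sec:res}

Identification needs much less than Condition V. By a \emph{reversible factor model} we mean a process
\begin{equation}\label{eq:factor}
S_t=G(U_t)-G(U_0)+\int_0^t\mu(U_s)\,ds+\int_0^t\sigma(U_s)\,dW_s .
\end{equation}
Here $U$ is a stationary, reversible, c\`adl\`ag Markov process on a Polish space, independent of $W$, and $G,\mu,\sigma$ are continuous functions. The function $G$ allows for leverage. Indeed, if $U$ is a scalar diffusion driven by $B$, then It\^o's formula writes $\int_0^t(G'\sqrt{2a})(U_s)\,dB_s$ as $G(U_t)-G(U_0)-\int_0^tLG(U_s)\,ds$.

\medskip
\noindent{\bf Condition E.} For some $\eps,C>0$ we have $\ex e^{\eps|G(U_0)|}<\infty$ and, for all $t$,
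\[
\ex\exp\Big(\eps\int_0^t(|\mu|+\sigma^2)(U_s)\,ds\Big)\le Ce^{Ct}.
\]

\begin{thm}\label{thm:id}
Let $S$ and $S'$ be reversible factor models, possibly with different state spaces. Suppose that both have $G=\mu=0$, or that both satisfy Condition E. If $(S_{j\Delta})_{j\ge0}$ and $(S'_{j\Delta})_{j\ge0}$ have the same law for one $\Delta>0$, then $S$ and $S'$ have the same law.
\end{thm}

In model (\ref{eq:model}) the mean return gives $\mu$, and $V$ is the derivative of the quadratic variation of $S$. So the law of the process $V$ is identified. The next two theorems say how well it can be estimated. We write $\|\cdot\|_I$ for the supremum norm on $I$.

\begin{thm}\label{thm:upper}
Fix $\Delta>0$ and a compact interval $I\subset(0,\infty)$, and let $\beta\ge6\bar\nu+13$. Uniformly in $\theta\in\Theta$ and $\mu\in\mathbb R$, the estimator (\ref{eq:est}) satisfies
\begin{align*}
\ex\|\hat f_n-f\|_I^2+\ex\|\hat a_n-a\|_I^2&=O\big((\log n)^{-2\beta}\big),\\
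\ex\|\hat b_n-b\|_I^2&=O\big((\log n)^{2-2\beta}\big).
\end{align*}
\end{thm}

\begin{thm}\label{thm:lower}
Fix $\Delta>0$ and $x>0$, and let $\beta\ge2$ and $\mu=0$. There is a $c>0$ such that, for all large $n$ and all estimators $\tilde f,\tilde a,\tilde b$ based on $S_\Delta,\ldots,S_{n\Delta}$,
\begin{gather*}
\sup_\Theta\ex(\tilde f-f(x))^2\ge c(\log n)^{-2\beta},\qquad
\sup_\Theta\ex(\tilde a-a(x))^2\ge c(\log n)^{-2\beta},\\
\sup_\Theta\ex(\tilde b-b(x))^2\ge c(\log n)^{2-2\beta}.
\end{gather*}
\end{thm}

\begin{rem}
Reversibility cannot be dropped from Theorem~\ref{thm:id}. Let $U_t=U_0+t/\Delta$ modulo one, with $U_0$ uniform, and let $\sigma^2(u)=2+\cos2\pi u$. The returns are then i.i.d.\ $N(0,2\Delta)$, as they are under constant volatility.
\end{rem}

\begin{rem}
The density of $\log V_t$ is $e^xf(e^x)$, so it has the same rate as $f$. If the returns were of the form $\sqrt{V_j}\,Z_j$, with i.i.d.\ variances $V_j$ and independent standard normal $Z_j$, then $(\log n)^{-\beta}$ would be the deconvolution rate of Fan (1991). His lower bound does not cover our model, where the dependence between returns carries information. Indeed, our estimator is built on that dependence.
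\end{rem}

\begin{rem}
Theorem~\ref{thm:upper} requires high smoothness, square-root behaviour at zero and independence of $W$ and $B$. We have not optimized the threshold $6\bar\nu+13$, and we do not know whether the lower bound is attained for small $\beta$. The estimator serves to determine the rates, and we make no claim about its computational cost.
\end{rem}

\begin{rem}
Several ingredients have counterparts outside statistics. Recovering a potential from its ground state energy as a function of the coupling constant is known as geometric spectral inversion; see Hall and Lucha (2011). Ground states at different couplings are used as a Galerkin basis by Frame et al.\ (2018). Galerkin matrices are obtained from data by divided differences, as in (\ref{eq:loewner}), in the Loewner framework; see Borcea et al.\ (2020). Lemma~\ref{lem:lift} is modelled on the transformation operators in Marchenko (1986). The lower bound combines the dilation method of Aguilar and Combes (1971) with the splitting of Nummelin (1978).
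\end{rem}

\section{Proofs of Theorems \ref{thm:id}--\ref{thm:lower}}\label{sec:proofs}

The lemmas stated in this section are proved in Section~\ref{sec:tech}.

\subsection{Proof of Theorem \ref{thm:id}}

Let $D_1,\ldots,D_r$ be consecutive increments of $S$ over intervals of lengths $t_1\Delta,\ldots,t_r\Delta$. Consider $\Psi(t_1,\ldots,t_r)=\ex\exp\sum z_jD_j$. We take the $z_j$ imaginary if $G=\mu=0$, and real and small under Condition E. Conditioning on $U$ and using the Markov property, we see that as a function of $t_j=t$ alone
\[
\Psi=\langle F,P_t\tilde F\rangle,\qquad
P_tg(u)=\ex\big[e^{\int_0^{t\Delta}(z_j\mu+z_j^2\sigma^2/2)(U_s)ds}g(U_{t\Delta})\,\big|\,U_0=u\big].
\]
The inner product is that of the stationary law. The functions $F$ and $\tilde F$ are the conditional expectations of the remaining factors, those before and those after the $j$th interval. They are bounded in the first case. In the second they are square integrable by H\"older's inequality, once $\max|z_j|$ is below a threshold that depends only on $r$ and $\eps$.

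The exponent in $P_t$ is real, so $P_t$ is symmetric by reversibility. It is also a bounded operator. Indeed, for bounded $g$ the sequence $\|P_{lt}g\|$, $l=0,1,\ldots$, is log-convex by the Cauchy--Schwarz inequality and is $O(e^{C'lt})$, whence $\|P_tg\|\le e^{C't}\|g\|$. As $P_t=P_{t/2}^2$ is nonnegative definite, $P_t=P_1^t$ for rational $t>0$. By the spectral theorem, $\Psi=\int x^t\,d\varrho(x)$ for such $t$, with a finite signed measure $\varrho$ on a bounded subset of $(0,\infty)$. The values at $t=1,2,\ldots$ are the moments of $x\,d\varrho(x)$. They determine $\varrho$ by the Weierstrass theorem.

The functions $\Psi$ of the two models agree at positive integer arguments. Applying the above to one variable at a time shows that they agree at positive rational arguments. So $S$ and $S'$ have the same finite-dimensional distributions at rational multiples of $\Delta$, and right continuity finishes the proof. \hfill$\square$

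\subsection{Proof of Theorem \ref{thm:upper}}

Positive constants $c,C$, and those implicit in $\asymp$ and $O$, depend only on $\beta,\bar\nu,M,\Delta$ and $I$. We take $n$ large and put
\[
\gamma=\beta-3\bar\nu-4,\qquad\text{so that}\qquad 2\gamma\ge\beta+5 .
\]
Besides $v$ we use the coordinate $y=\int_0^v\alpha^{-1/2}$, with inverse $v(y)$. A function keeps its name under this change of variable. The first lemma constructs the ground states, also for complex $k$.

\begin{lem}\label{lem:ground}
There is an integer $k_0$ such that, for $\theta\in\Theta$ and $\re k\ge k_0$, equation (\ref{eq:eig}) has a solution
\[
u_k(y)=\exp\Big(-ky+\int_0^y(\tfrac12p+r_k)\Big)
\]
with $|\lambda_k|\le C|k|$. The function $p$ is real, does not depend on $k$, and is bounded by $C$ in $C^{\beta-2}[0,\infty)$. The map $k\mapsto r_k\in C^\gamma[0,\infty)$ is holomorphic, $r_{\bar k}=\overline{r_k}$, and
\[
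\|r_k\|_{C^\gamma}\le C/\re k,\qquad |\tfrac12p+r_k|\le\tfrac12\re k .
\]
Finally, $Z(k)=(u_k,1)$ satisfies $|Z(k)|\asymp|k|^{-\nu}$.
\end{lem}

We define $\phi_k=u_k/Z(k)$. Note that $|u_k|\le1$ and $|\phi_k|\le C|k|^{\bar\nu}$. Identity (\ref{eq:loewner}) holds because $af$ vanishes at both endpoints.

\begin{lem}\label{lem:gap}
For $k=0$ and for real $k\ge k_0$ we have $\|\phi_k\|^2\asymp(1+k)^\nu$ and
\[
\Big\|e^{s\Delta\lambda_k}T_k^sg-\frac{(g,\phi_k)}{\|\phi_k\|^2}\phi_k\Big\|\le e^{-cs(1+k)}\|g\| .
\]
\end{lem}

Take two summands of $\hat\Phi$ whose time windows are separated by $s$ steps. They are independent given $V$, so the case $k=0$ bounds their covariance by $e^{-cs}$. It follows that $\ex|\hat\Phi-\Phi_\theta|_N^2\le CN^5/n$. Also $|\Phi_{\hat\theta}-\Phi_\theta|_N\le2|\hat\Phi-\Phi_\theta|_N+1/n$, which exceeds $e^{-N/4}$ with probability $O(N^5n^{-1/2})$. The losses are bounded over $\Theta$. So it suffices to prove that any $\theta_1,\theta_2\in\Theta$ with
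\begin{equation}\label{eq:close}
|\Phi_{\theta_1}-\Phi_{\theta_2}|_N\le e^{-N/4}
\end{equation}
satisfy
\begin{equation}\label{eq:stab}
\|f_1-f_2\|_I+\|a_1-a_2\|_I+N^{-1}\|b_1-b_2\|_I\le CN^{-\beta}.
\end{equation}
We assume (\ref{eq:close}) from now on.

\begin{lem}\label{lem:data}
There is an integer $m\asymp N$ with the following property. For all integers $k,l\in\{0\}\cup[k_0,3m]$, the values in the two models of $\lambda_k$, of $(\phi_k,\phi_l)$ and, if $k\ne l$, of $(\phi_k,v\phi_l)$ differ by at most $e^{-6m}$. Moreover $m^{|\nu_1-\nu_2|}\le C$.
\end{lem}

Next we expand a given function in the ground states of one model, and use the same coefficients in the other. This produces a pair of functions $\psi=(\psi_1,\psi_2)$. A function with subscript $j$ always refers to the change of variable and the density of model $j$. We also regard $\phi_k$ as a pair. The $L^2(f_j)$ norm of $\psi_j1_{\{y\le y_0\}}$ is written $\|\psi_j\|_{y_0}$.

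Put $\bar v=\max I+1$ and $Y=\sqrt M(\bar v+1)$, so that $y>Y$ implies $v>\bar v+1$. Let $\eps>0$ be small. We write $x\preceq x'$ for $x\le C_\eps m^{C\eps}x'$, where $C$ does not depend on $\eps$. For a small $\delta>0$, depending on $\eps$, let $\Omega=\delta^3m$. For $g(y)=\int\hat g(\xi)e^{-i\xi y}d\xi$ on the real line define
\begin{equation}\label{eq:wiener}
[g]=\int|\hat g(\xi)|\,\big(1+(|\xi|-\Omega)_+\big)^\gamma\,d\xi .
\end{equation}
For a function $g$ of $y\ge0$, let $\|g\|_*$ be the infimum of $[\tilde g]$ over all $\tilde g$ that equal $g$ on $[0,Y+5]$. Shifting $\xi$ by $\xi'$ multiplies the weight in (\ref{eq:wiener}) by at most $(1+|\xi'|)^\gamma$. By the Cauchy--Schwarz inequality and Parseval's identity, therefore,
\begin{equation}\label{eq:mult}
[\chi g]\le C\|\chi\|_{C^{\gamma+1}}[g]\quad\text{if }{\rm supp}\,\chi\subset[-1,Y+6].
\end{equation}
Consequently $\|\chi g\|_*\le C\|\chi\|_{C^{\gamma+1}[0,Y+5]}\|g\|_*$ for all $\chi$.

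\begin{lem}\label{lem:lift}
Let $\delta$ be small enough. Suppose that $\|g\|_*\le m^2$ and that $g$ vanishes for $y>y_0$, where $0<y_0\le Y+4$. Then there is a pair $\psi$, called the \emph{lift} of $g$ from model 1, whose components vanish for $y>y_0$ and satisfy
\[
\|\psi_1\|_*+\|\psi_2\|_*\preceq\|g\|_*,\qquad \sup|\psi_1-g|\preceq m^{-\gamma}\|g\|_* .
\]
Lifts from model 2 exist likewise. If $\psi$ and $\tilde\psi$ are lifts from either model, or complex conjugates of lifts, then each of
\[
(\psi,\tilde\psi),\quad(\psi,v\tilde\psi),\quad(\psi,\phi_0),\quad(\psi,\phi_{k_0})
\]
has the same value in the two models up to an error $m^{-3\gamma}$.
\end{lem}

An equation that nearly holds in one model then nearly holds in the other.

\begin{lem}\label{lem:transfer}
Let $D=v\psi+\tilde\psi$, where $\psi$ is a lift or zero, and $\tilde\psi$ is a linear combination, with bounded coefficients, of $\phi_0$, $\phi_{k_0}$ and two lifts. Let $1\le P\le m$ and $Y\le y_0\le Y+2$. If $\|D_2\|_*\preceq P$ and $\|D_1\|_{y_0+1}\preceq Pm^{-\gamma}$, then $\|D_2\|_{y_0}\preceq Pm^{-\gamma}$.
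\end{lem}

We shall apply this to a resolvent equation. Let $\Gamma$ be the boundary of the rectangle $-1\le\re z\le\sqrt M(Y+5)+1$, $|\im z|\le\tau$, where $\tau=C_0(\log m)/\Omega$.

\begin{lem}\label{lem:res}
If the constant $C_0$ is large enough, then $\|1/(v-z)\|_*\le Cm$ for $z\in\Gamma$, in both models.
\end{lem}

A single lift has an error of order $m^{-\gamma}$, which is too large for (\ref{eq:stab}). We therefore arrange that only products of two errors occur.

Let $e$ be one of the pairs $\phi_0$, $\phi_{k_0}$ and $\phi_0+\phi_{k_0}$. Let $\chi_0$ be a smooth function of $y$ that equals one up to $Y+1$ and zero from $Y+2$ on. Let $\chi_1$ be a similar function, with thresholds $Y+3$ and $Y+4$. For $z\in\Gamma$, let $e^\circ$, $\psi$ and $\tilde\psi$ be the lifts from model 1 of
\[
\chi_0e_1,\qquad\frac{\chi_0e_1}{v-z},\qquad\frac{\chi_1(2-\chi_0)e_1}{v-z}.
\]
Put $\tilde e=2e-e^\circ$, $\rho=(v-z)\psi-e^\circ$ and $\tilde\rho=(v-z)\tilde\psi-\tilde e$. Lemmas~\ref{lem:lift} and \ref{lem:res} give $\|e_1-e_1^\circ\|_{Y+1}\preceq m^{-\gamma}$ and $\|\rho_1\|_{Y+3}+\|\tilde\rho_1\|_{Y+3}\preceq m^{1-\gamma}$. By Lemma~\ref{lem:transfer}, for both $j=1$ and $j=2$,
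\begin{equation}\label{eq:both}
\|e_j-e_j^\circ\|_Y\preceq m^{-\gamma},\qquad\|\rho_j\|_{Y+2}+\|\tilde\rho_j\|_{Y+2}\preceq m^{1-\gamma}.
\end{equation}
Expanding $\rho\tilde\rho$ shows that, in each model,
\[
\int\frac{e^\circ\tilde e}{v-z}\,f\,dv=(\psi,\tilde e)+(\tilde\psi,e^\circ)-(\psi,(v-z)\tilde\psi)+\int\frac{\rho\tilde\rho}{v-z}\,f\,dv .
\]
The first three terms on the right agree in the two models up to $O(m^{-3\gamma})$. Since $\rho_j$ vanishes for $y>Y+2$, the last term is $\preceq\tau^{-1}m^{2-2\gamma}$ in modulus. Hence
\begin{equation}\label{eq:stieltjes}
\Big|\int\frac{e_1^\circ\tilde e_1f_1-e_2^\circ\tilde e_2f_2}{v-z}\,dv\Big|\preceq m^{3-2\gamma},\qquad z\in\Gamma .
\end{equation}
The numerator does not depend on $z$ and is supported inside $\Gamma$.

Let $w$ be an even kernel whose characteristic function is smooth, is supported in $[-1,1]$, and equals one near zero. Then $w$ is entire and $|w(z)|\le C_l(1+|z|)^{-l}e^{|\im z|}$ for every $l$. Put $w_h=h^{-1}w(\cdot/h)$ with $h=\tau/(\eps\log m)$, which for fixed $\eps$ is of order $1/m$. We have $\int_\Gamma|w_h(x-z)||dz|\preceq1$ for real $x$. Cauchy's formula and (\ref{eq:stieltjes}) thus give
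\[
|w_h*(e_1^\circ\tilde e_1f_1-e_2^\circ\tilde e_2f_2)|\preceq m^{3-2\gamma}.
\]
Now $e^\circ\tilde e=e^2-(e-e^\circ)^2$. By (\ref{eq:both}), the bound $\sup|e_j^\circ|\preceq1$ and the decay of $w$, the convolution of $w_h$ with $(e_j-e_j^\circ)^2f_j$ is $\preceq m^{1-2\gamma}$ on $(-\infty,\bar v]$. On this half-line, therefore, $|w_h*(e_1^2f_1-e_2^2f_2)|\preceq m^{-\beta-2}$.

Fix $\eps$ so small that the hidden factor $m^{C\eps}$ is at most $m$. Write $\phi_{k_0}=(\varphi_1,\varphi_2)$, $F_0=f_1-f_2$ and $F_1=\varphi_1f_1-\varphi_2f_2$. Combining the three choices of $e$, we arrive at
\begin{equation}\label{eq:low}
\sup_{x\le\bar v}|w_h*F_l(x)|\le Cm^{-\beta-1},\qquad l=0,1 .
\end{equation}

It remains to deduce (\ref{eq:stab}). Derivatives are now taken in $v$, and all bounds are uniform on compact subsets of $(0,\bar v)$. There $f_j$ is bounded below and bounded in $C^\beta$. By (\ref{eq:eig}), $\varphi_j$ is bounded in $C^{\beta+1}$, and by Lemma~\ref{lem:ground}, $|\varphi_j'|$ is bounded below. The $F_l$ are also bounded in $L^1(0,\infty)$. The usual bias bound for the kernel $w$ and (\ref{eq:low}) give $F_l=O(m^{-\beta})$. This proves the claim for $f$.

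If $g$ is Lipschitz with compact support in $(0,\bar v)$, it follows that
\begin{align*}
w_h*(gF_l)(x)&=g(x)\,w_h*F_l(x)+\int w_h(x-u)(g(u)-g(x))F_l(u)\,du\\
&=O(m^{-\beta-1}).
\end{align*}
Apply this to $\varphi_1-\varphi_2=(F_1-\varphi_2F_0)/f_1$, multiplied by a smooth cutoff. This function has $\beta+1$ bounded derivatives, so the bias bound gives $\varphi_1-\varphi_2=O(m^{-\beta-1})$. By interpolation between derivatives, $\varphi_1'-\varphi_2'=O(m^{-\beta})$.

Integrating (\ref{eq:eig}) gives, in each model,
\begin{equation}\label{eq:flux}
(af\varphi')(x)=\int_0^x(k_0^2v-\lambda_{k_0})\varphi f\,dv .
\end{equation}
Let $g(v)=k_0^2v-\lambda_{k_0}$ with the eigenvalue of model 1, and let $\chi\in C_c^\infty(-1,\bar v)$ equal one near zero. By (\ref{eq:low}), $\int\chi gF_1=\int\chi g\,(w_h*F_1)+O(m^{-\beta})=O(m^{-\beta})$. Also $\int_0^\infty(1_{[0,x]}-\chi)gF_1=O(m^{-\beta})$, since the integrand lives on a compact subset of $(0,\bar v)$. In view of Lemma~\ref{lem:data}, the right-hand sides of (\ref{eq:flux}) in the two models thus differ by $O(m^{-\beta})$. Dividing by $f\varphi'$ yields $a_1-a_2=O(m^{-\beta})$. Finally $b=(af)'/f$, and one more interpolation gives $b_1-b_2=O(m^{1-\beta})$. \hfill$\square$

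\subsection{Proof of Theorem \ref{thm:lower}}

Let $U$ be the stationary solution of $dU_t=(1-U_t)\,dt+\sqrt{2U_t}\,dB_t$, which has density $e^{-y}$. For a small constant $\eta>0$, a large integer $m$ and a phase $\omega\in\mathbb R$, let $V=v_\omega(U)$ with
\[
v_\omega(y)=y\Big(1+\eta m^{-\beta-1}y^{\beta+3}e^{-y}\sin\big(m\log(y/x)+\omega\big)\Big).
\]
This is an increasing bijection of $[0,\infty)$, and $y/2\le v_\omega(y)\le2y$. By It\^o's formula, at the point $v_\omega(y)$ we have
\[
f=e^{-y}/v_\omega'(y),\qquad a=yv_\omega'(y)^2,\qquad b=yv_\omega''(y)+(1-y)v_\omega'(y).
\]
The derivatives of $v_\omega(y)/y-1$ up to order $\beta+1$ are $O(\eta y^2e^{-y/2})$, uniformly in $m$ and $\omega$. Hence $\alpha-1$ is $O(\eta)$ in $C^\beta$, $b(v)-(1-v)$ is $O(\eta)$ in $C^{\beta-1}$, and $\alpha(0)=b(0)=1$. So Condition V holds if $\eta$ is small. At $y=v_\omega^{-1}(x)=x+O(m^{-\beta-1})$ we find
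\begin{align*}
v_\omega'(y)&=1+\eta m^{-\beta}x^{\beta+3}e^{-x}\cos\omega+O(m^{-\beta-1}),\\
v_\omega''(y)&=-\eta m^{1-\beta}x^{\beta+2}e^{-x}\sin\omega+O(m^{-\beta}).
\end{align*}
For $\omega=\pi/4$ and $\omega=5\pi/4$, the values of $f(x)$, and those of $a(x)$, are therefore at least $cm^{-\beta}$ apart. The values of $b(x)$ are at least $cm^{1-\beta}$ apart.

\begin{lem}\label{lem:tv}
For any two phases, the laws of $(S_\Delta,\ldots,S_{n\Delta})$ are within total variation distance $Cne^{-cm}$.
\end{lem}

Let $m$ be a large multiple of $\log n$, rounded up. Then this distance tends to zero. If two laws are at total variation distance $d$ and the target values are $\ell$ apart, every estimator has mean squared error at least $\ell^2(1-d)/8$ under one of them. The theorem follows. \hfill$\square$

\section{Technical lemmas}\label{sec:tech}

\subsection{Analytic properties}

The proof of Lemma~\ref{lem:lift} needs three facts about holomorphic functions on a half-plane. Put $\kappa=\eps\log m$, $A=3\beta$ and
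\[
\Lambda=\{k:\re k=\kappa,\ |k|\le\delta m\}.
\]
In this subsection $\delta$ is small, depending on $\eps$, and $m$ is large. We first carry Lemma~\ref{lem:data} over to $\Lambda$.

\begin{lem}\label{lem:cont}
For $k\in\Lambda$ and $l\in\Lambda\cup\{0,k_0\}$, the values in the two models of $(\phi_k,\phi_l)$ and of $(\phi_k,v\phi_l)$ differ by at most $m^{-A}$.
\end{lem}

\begin{prf}
Let $k_1\in\{k_0,k_0+1\}$ and write $k=k_1+2\zeta$. For fixed $v$, the function $F(\zeta)=k^{-\bar\nu-2}\phi_k(v)$ is holomorphic and $O(|k|^{-2})$ on $\re\zeta\ge0$. Let $\cB(\zeta)=\prod_{j=1}^m(\zeta-j)/(\zeta+j)$, which has modulus one on the imaginary axis. Integrating $F(t)/\{\cB(t)(t-\zeta)\}$ along that axis gives, for $\re\zeta\ge1$,
\[
\Big|F(\zeta)-\sum_{j=1}^m\frac{\cB(\zeta)}{(\zeta-j)\cB'(j)}F(j)\Big|\le C|\cB(\zeta)| .
\]
Here $|\cB(\zeta)/(\zeta-j)|\le1$ and $1/|\cB'(j)|=j\,(m+j)!/\{j!^2(m-j)!\}\le m9^m$. If $k\in\Lambda$, then $|\zeta|\le\delta m$ and $\re\zeta\ge\kappa/3$, so that
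\[
|\cB(\zeta)|^2=\prod_{j=1}^m\Big(1-\frac{4j\re\zeta}{|\zeta+j|^2}\Big)
\le\exp\Big(-\re\zeta\sum_{\delta m\le j\le m}\frac1j\Big)\le(2\delta)^{\kappa/3}.
\]
This is below any given power of $m$ when $\delta$ is small. We thus have coefficients $c_j$, the same in both models, with
\[
\sup_v\Big|\phi_k-\sum_{j=1}^mc_j\phi_{k_1+2j}\Big|\le m^{-2A},\qquad\sum_{j=1}^m|c_j|\le10^m .
\]
Use $k_1=k_0$ for $\phi_k$ and, if $l\in\Lambda$, use $k_1=k_0+1$ for $\phi_l$. The two sets of nodes are then disjoint, so Lemma~\ref{lem:data} applies. Since $\int vf\le C$, the total error is $O(100^me^{-6m}+m^{\bar\nu-2A})$.
\end{prf}

\begin{lem}\label{lem:cut}
There is a holomorphic function $\vartheta$ on $\re k>0$ with $|\vartheta|\preceq1$, such that $|1-\vartheta(k)|\le m^{-A}$ for $|k|\le3\Omega$ and $|\vartheta(k)|\le|k|^{-A}$ for $|k|\ge\delta m$.
\end{lem}

\begin{prf}
Put $\ell=\lceil\kappa\rceil$, $t=k/(k+\delta^2m)$ and $\vartheta=\sum_{j<\ell}\binom{2\ell}jt^j(1-t)^{2\ell-j}$. Since $|t|\le1$ and $|1-t|\le1$, we have $|\vartheta|\le|4(1-t)|^\ell$ and $|1-\vartheta|\le|4t|^\ell$. Moreover $|t|\le3\delta$ for $|k|\le3\Omega$, and $|1-t|\le\delta^2m/|k|$. The claims hold once $(12\delta)^\ell\le m^{-A}$ and $\ell\ge A$.
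\end{prf}

\begin{lem}\label{lem:supp}
Let $[g]<\infty$ and let $g$ vanish for $y>y_0$. If $F$ is bounded and holomorphic on $\re k>k_0$, then $\int\hat g(\xi)F(\kappa+i\xi)e^{-i\xi y}d\xi=0$ for $y>y_0$.
\end{lem}

\begin{prf}
Let $t>0$. By the Paley--Wiener theorem, $F(k)/(1+tk)=\int_0^\infty e^{-ks}F_t(s)\,ds$ with $e^{-k_0s}F_t$ square integrable. With this function in place of $F$, the integral equals $\int_0^\infty e^{-\kappa s}F_t(s)g(y+s)\,ds=0$. Now let $t\downarrow0$.
\end{prf}

\subsection{Proof of Lemmas \ref{lem:ground}--\ref{lem:tv}}

\noindent{\bf Proof of Lemma~\ref{lem:ground}.}
In the coordinate $y$ we have $L=v\partial_y^2+(b_0-vp)\partial_y$, where $b_0=b(0)/\sqrt{\alpha(0)}$ and
\[
p=\frac{b_0-b(v)\alpha(v)^{-1/2}}v+\frac{\alpha'(v)}{2\alpha(v)^{1/2}} .
\]
Put $q(y)=b_0y/v(y)$, so that $q(0)=\nu$. By Condition V, $p$ and $q$ have $\beta-2$ bounded derivatives. From here on primes refer to $y$. Write $\cH g(y)=(g(y)-g(0))/y$. Substitution shows that $u_k$ solves (\ref{eq:eig}), with $\lambda_k=b_0(k-\frac12p(0)-r_k(0))$, provided that $r=r_k$ solves
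\[
2kr-r'=q\cH r+r^2+Q,\qquad Q=\tfrac12p'-\tfrac14p^2+\tfrac12q\cH p .
\]
We therefore look for a fixed point of
\begin{equation}\label{eq:fix}
r\mapsto\cR_k(q\cH r+r^2+Q),\qquad\cR_kg(y)=\int_0^\infty e^{-2kt}g(y+t)\,dt .
\end{equation}

Let $J=\beta-3$ and $d=3\bar\nu+\frac12$. Then $J-d=\gamma+\frac12$ and $J\ge2d$. With $\underline y=\min(y,1)$, let $\cX$ be the Banach space of $g\in C^J(0,\infty)$ for which
\[
\|g\|_\cX=\sup|g|+\sup\underline y^{\,d}|g^{(J)}(y)|<\infty .
\]
Interpolation on $[1,\infty)$ and integration on $(0,1]$ give
\[
|g^{(j)}(y)|\le C\|g\|_\cX\,\underline y^{-(j-\gamma-1/2)_+},\qquad j\le J .
\]
Hence $\cX$ embeds in $C^\gamma[0,\infty)$, and $\|g\tilde g\|_\cX\le C\|g\|_\cX\|\tilde g\|_\cX$ by Leibniz' rule. Also $\|Q\|_\cX\le C$, and $\cR_k$ has norm at most $1/(2\re k)$ on $\cX$.

The singular term needs more care. We have
\begin{align*}
(\cH g)^{(j)}(y)&=\int_0^1s^jg^{(j+1)}(sy)\,ds\quad(j<J),\\
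y(\cH g)^{(J)}&=g^{(J)}-J(\cH g)^{(J-1)} .
\end{align*}
Let $\|g\|_\cX\le1$. Then $|\cH g|\le C$, the derivatives of $\cH g$ of order less than $J$ are $O(\underline y^{-d})$, and
\[
|(\cH g)^{(J)}(y)|\le\Big(1+\frac J{J-d}\Big)y^{-1}\underline y^{-d}\le3y^{-1}\underline y^{-d}.
\]
As $q(y)=\nu+O(y)$, it follows that $|(q\cH g)^{(J)}(y)|\le3\nu y^{-1-d}1_{\{y\le1\}}+C\underline y^{-d}$. Integrating, we obtain
\[
\|\cR_k(q\cH g)\|_\cX\le3\bar\nu/d+C/\re k .
\]
Since $3\bar\nu<d$, the map (\ref{eq:fix}) is a contraction of the unit ball of $\cX$, uniformly in $k$ and $\theta$, when $\re k$ is large. Its fixed point has norm $O(1/\re k)$. It is a uniform limit of iterates that are holomorphic in $k$ and respect conjugation. Taking $k_0$ large proves all claims except the last.

By (\ref{eq:f}), $f\,dv=C_\theta\,y^{\nu-1}q(y)\exp(\int_0^y(\cH q-p))\,dy$ with $C_\theta\asymp1$. So
\[
Z(k)=\int_0^\infty y^{\nu-1}\Pi_k(y)e^{-ky}\,dy,
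\]
where $\Pi_k(0)=C_\theta\nu$ and the derivatives of $\Pi_k$ up to order $\bar\nu+1$ are $O(e^{Cy})$, uniformly in $k$. Split $\Pi_k$ into its Taylor polynomial of degree $\bar\nu$ and a remainder. The polynomial contributes $C_\theta\Gamma(\nu+1)k^{-\nu}+O(|k|^{-\nu-1})$. In the remainder we can integrate by parts $\bar\nu+1$ times without boundary terms, so it contributes $O(|k|^{-\bar\nu-1})$. Enlarging $k_0$ finishes the proof. \hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:gap}.}
For $k\ge k_0$ we have $e^{-3ky/2}\le u_k\le e^{-ky/2}$. Hence $\|u_k\|^2\asymp k^{-\nu}$, which gives the first claim.

By It\^o's formula, $\exp(\lambda_kt-k^2\int_0^tV)\phi_k(V_t)$ is a martingale. Under the associated change of measure, $V$ has drift $\tilde b=b+2a\,\partial_v\log\phi_k$ and invariant density $\tilde f\propto\phi_k^2f$. Its transition operator over time $\Delta$ is $e^{\Delta\lambda_k}\phi_k^{-1}T_k\phi_k$. We must show that this reversible diffusion has spectral gap at least $c(1+k)$. By Lemma~\ref{lem:ground},
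\[
1/M-C(1+k)v\le\tilde b(v)\le M-c(1+k)v .
\]
Passing to the process $(1+k)V_{t/(1+k)}$ preserves the bounds $v/M\le a\le Mv$ and removes the factors $1+k$. So it suffices to bound the gap below when these factors are absent.

The Hardy inequality of Muckenhoupt (1972) states that $\int(g-g(1))^2\tilde f\le4K\int ag'^2\tilde f$, where $K$ is the larger of
\[
\sup_{x<1}\int_0^x\tilde f\int_x^1\frac1{a\tilde f}\qquad\text{and}\qquad\sup_{x>1}\int_x^\infty\tilde f\int_1^x\frac1{a\tilde f}.
\]
The ratio $(a\tilde f)(s)/(a\tilde f)(t)=\exp\int_t^s\tilde b/a$ is at most $C(s/t)^c$ for $s<t\le1$, and at most $Ce^{-c(s-t)}$ for $s>t\ge1$. Hence $K\le C$. \hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:data}.}
Let $c_1>0$ be small. For integers $k,l\in\{0\}\cup[k_0,c_1N]$ take $s=\lceil c_1N/(1+k)\rceil$ and $t=\lceil c_1N/(1+l)\rceil$. Then $s(1+k)$, $(s+1)(1+k)$ and $t(1+l)$ lie in $[c_1N,5c_1N]$. By Lemma~\ref{lem:gap} the errors in (\ref{eq:limits}) are $O(e^{-cc_1N})$. The values of $\Phi_\theta$ in (\ref{eq:limits}) whose last two arguments vanish are at least $e^{-Cc_1N}$, because $|\lambda_k|\le C(1+k)$. Fix $c_1$ with $Cc_1\le1/32$. By (\ref{eq:close}), the left-hand sides of (\ref{eq:limits}) in the two models then differ by $O(e^{-N/8})$.

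Together with (\ref{eq:loewner}), this shows that all the differences in the lemma are at most $e^{-c_2N}$ for some $c_2>0$. Take $m=\lfloor N\min(c_1,c_2)/6\rfloor$. The last claim follows from $(\phi_m,\phi_m)\asymp m^\nu$. \hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:lift}.}
In model $j$, consider $R_k(y)=\exp(\int_0^yr_k)-1$ on $[0,Y+5]$. Extend it, by a fixed bounded linear operator, to a $C^{\gamma+1}$ function supported in $[-1,Y+6]$. The extension is holomorphic in $k$ and has norm $O(1/\re k)$. Throughout the proof $k=\kappa+i\xi$ under integral signs. Define
\[
K_j\tilde g(y)=\int\hat{\tilde g}(\xi)R_k(y)e^{-i\xi y}\,d\xi .
\]
The estimate behind (\ref{eq:mult}), applied to each frequency $\xi$, gives $[K_j\tilde g]\le C\kappa^{-1}[\tilde g]\le\frac12[\tilde g]$. By Lemma~\ref{lem:supp}, $K_j$ preserves the property of vanishing for $y>y_0$. On $[0,Y+5]$ we have
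\begin{equation}\label{eq:synth}
\int\hat{\tilde g}(\xi)\,u_{k,j}\,d\xi=\chi^{(j)}(1+K_j)\tilde g,\qquad\chi^{(j)}(y)=e^{-\kappa y+\frac12\int_0^yp_j}.
\end{equation}
On this interval $\chi^{(j)}$ and $1/\chi^{(j)}$ have $C^{\gamma+1}$ norm $\preceq1$.

By (\ref{eq:mult}) there is a $g_0$ that equals $g/\chi^{(1)}$ on $[0,Y+5]$, vanishes for $y>y_0$, and has $[g_0]\preceq\|g\|_*$. By the Neumann series, $g_1=(1+K_1)^{-1}g_0$ shares the last two properties. We have
\[
g=\int\hat g_1(\xi)\,u_{k,1}\,d\xi\quad\text{on }[0,\infty).
\]
Indeed, this is (\ref{eq:synth}) for $y\le Y+5$, and for $y>y_0$ both sides vanish by Lemma~\ref{lem:supp}. Define the lift by
\begin{equation}\label{eq:lift}
\psi_j=\int\hat g_1(\xi)\vartheta(k)Z_1(k)\,\phi_{k,j}\,d\xi
=\int\hat g_1(\xi)\vartheta(k)\frac{Z_1(k)}{Z_j(k)}\,u_{k,j}\,d\xi .
\end{equation}

The function $\vartheta Z_1/Z_j$ is holomorphic and $\preceq1$ in modulus on $\re k\ge k_0$. For $|k|\le m$ this uses $m^{|\nu_1-\nu_2|}\le C$, and for $|k|>m$ the decay of $\vartheta$. So $\psi_j$ vanishes for $y>y_0$ by Lemma~\ref{lem:supp}, and $\|\psi_j\|_*\preceq\|g\|_*$ by (\ref{eq:synth}). If $|k|>3\Omega$ then $|\xi|>2\Omega$, so Lemma~\ref{lem:cut} gives
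\[
|\psi_1-g|\le\int|\hat g_1||1-\vartheta|\,d\xi\preceq(m^{-A}+\Omega^{-\gamma})[g_1]\preceq m^{-\gamma}\|g\|_* .
\]

The coefficient of $\phi_{k,j}$ in (\ref{eq:lift}) does not depend on $j$, and its $L^1$ norm is $\preceq m^2$. The part of the integral over $\Lambda$ has supremum norm $\preceq m^{2+\bar\nu}$, and the rest has supremum norm $\preceq m^{2+\bar\nu-A}$. The conjugate of a lift has a representation with the same properties, since $\overline{\phi_k}=\phi_{\bar k}$. By Lemma~\ref{lem:cont}, the four products in the statement therefore differ between the models by $\preceq m^{4+2\bar\nu-A}$. For small $\eps$ this is at most $m^{-3\gamma}$. \hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:transfer}.}
Put $\eta=Pm^{-\gamma}$. For $y_0\le y'<y''\le y_0+1$, take a smooth $\chi$ with values in $[0,1]$ that equals one up to $y'$ and zero from $y''$ on. Let $\zeta$ be the lift of $\chi\overline{D_2}$ from model 2. It vanishes for $y>y''$, and $\sup|\zeta_2-\chi\overline{D_2}|\preceq\eta$. Comparing $(\zeta,\bar\zeta)$ in the two models gives
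\[
\|\zeta_1\|\le\|\zeta_2\|+\eta\preceq\|D_2\|_{y''}+\eta .
\]
Comparing $(D,\zeta)$ then gives
\begin{align*}
\|D_2\|_{y'}^2\le(D_2,\chi\overline{D_2})
&\le|(D_1,\zeta_1)|+Cm^{-3\gamma}+|(D_2,\chi\overline{D_2}-\zeta_2)|\\
&\preceq\eta\,(\|D_2\|_{y''}+\eta).
\end{align*}
Thus $X(y)=1+\|D_2\|_y/\eta$ satisfies $X(y')^2\preceq X(y'')$, and $X(y_0+1)\preceq m^\gamma$. Divide $[y_0,y_0+1]$ into $\ell$ equal parts, where $\gamma2^{-\ell}\le\eps$, and iterate. The exponents of the hidden factors form a geometric series, so $X(y_0)\preceq m^{\gamma2^{-\ell}}\preceq1$. \hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:res}.}
On the vertical sides $|v-z|\ge1$ for $y\le Y+5$, and the claim is immediate. By symmetry we may take $\im z=\tau$. Extend $v(y)$ by its Taylor polynomial to a small interval to the left of zero, on which $v'\ge c$. Let $g=\chi/(v-z)$, where $\chi$ is a smooth cutoff that equals one on $[0,Y+5]$ and has compact support in the extended domain. Then $\int|g|^2dy\le C/\tau$, so the frequencies $|\xi|\le\Omega$ contribute at most $C(\Omega/\tau)^{1/2}\le Cm$ to $[g]$.

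For $|\xi|>\Omega$ write $g=i\int_0^\infty\chi e^{-it(v-z)}dt$. If $t\le c|\xi|$, the phase $\xi y-tv(y)$ has derivative at least $|\xi|/2$ in modulus, and its further derivatives up to order $\gamma+3$ are $O(|\xi|)$. Integrating by parts $\gamma+2$ times for these $t$, we get
\[
|\hat g(\xi)|\le C\tau^{-1}\big(|\xi|^{-\gamma-2}+m^{-cC_0|\xi|/\Omega}\big)\le C\tau^{-1}|\xi|^{-\gamma-2}
\]
if $cC_0\ge\gamma+2$. So these frequencies contribute $O(1)$. \hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma~\ref{lem:tv}.}
We split the returns into independent blocks, and show that the density of a block is holomorphic in the phase on a disc of radius $m/3$.

Write $U=|X|^2/2$, where $X$ is a planar Ornstein--Uhlenbeck process. Given endpoints with $U_0=y$ and $U_\Delta=y'$, the path of $X$ is a fixed centred Gaussian process plus a deterministic function of size $O(\sqrt{y+y'})$. Shifting a centred Gaussian measure cannot increase the mass of a centred ball (Anderson (1955)). This and Markov's inequality show that $c\le\int_0^\Delta U\le C(1+y+y')$ with conditional probability at least $\frac12$. So the conditional density of the return is at least $c(1+y+y')^{-1/2}$ on $[-1,1]$. The transition density of $U$ is at least $ce^{-C(y+y')}$. Hence, given $U_0=y$, the joint density of the return $r$ and the next state $y'$ is bounded below by
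\[
s(y)\cdot\tfrac121_{\{|r|\le1\}}\cdot\varpi(y'),\qquad s(y)=ce^{-Ky},\quad\varpi(y')=Ke^{-Ky'},
\]
with $c>0$ and $K\ge1$ independent of $m$ and $\omega$.

We can therefore generate each step as follows. With probability $s(y)$ the step is \emph{marked}, the return is uniform on $[-1,1]$, and the next state is drawn independently from $\varpi$. Otherwise we use the normalized residual kernel. The blocks of unmarked returns between marks are independent. A block has length $\ell\ge0$ and values $r_1,\ldots,r_\ell$ with density
\begin{equation}\label{eq:block}
p_\ell^\omega(r_1,\ldots,r_\ell)=\int_0^\infty\varpi_0\;Q_{r_1}\cdots Q_{r_\ell}s\;dy .
\end{equation}
Here $\varpi_0=e^{-y}$ for the first block, $\varpi_0=\varpi$ for the others, and
\[
Q_rg=\frac1{2\pi}\int e^{-i\xi r}e^{-\Delta H_\xi}g\,d\xi-\tfrac121_{\{|r|\le1\}}\,s\int\varpi g,
\]
with $H_\xi=-y\partial_y^2-(1-y)\partial_y+\frac12\xi^2v_\omega$.

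Put $z=e^{-\omega/m}$. The map $g\mapsto z^{1/2}e^{-zy/2}g(zy)$ is unitary from $L^2(e^{-y}dy)$ to $L^2(dy)$. It turns $H_\xi$ into the operator with quadratic form
\[
\int_0^\infty\Big\{z^{-1}y|g'|^2+\Big(\frac{zy}4-\frac12+\frac{\xi^2}2v_\omega(zy)\Big)|g|^2\Big\}dy ,
\]
on the domain $\{g\in L^2:\int y(|g'|^2+|g|^2)<\infty\}$, which does not depend on $z$. By the choice of $z$,
\[
v_\omega(zy)=zy\Big(1+\eta m^{-\beta-1}(zy)^{\beta+3}e^{-zy}\sin\big(m\log(y/x)\big)\Big).
\]
The oscillating factor no longer contains $z$ or $\omega$. So this expression extends holomorphically to $|z-1|<\frac12$, with modulus at most $2y$ and real part at least $y/4$ if $\eta$ is small. The forms are then closed and sectorial, and holomorphic in $z$ on a fixed domain. The semigroups of such a family are holomorphic in $z$; see Kato (1976), Sections VII.4.2 and IX.2. Since $\int|g|^2=-2\re\int y\bar gg'$, the real part of the form is at least
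\[
c\int y\big(|g'|^2+\xi^2|g|^2\big)-\tfrac12\int|g|^2\ge(c|\xi|-\tfrac12)\int|g|^2 .
\]
The transformed $e^{-\Delta H_\xi}$ thus has norm at most $Ce^{-c|\xi|}$. The function $s$, and the functionals given by $\varpi$ and $\varpi_0$, are transformed into multiples of $z^{1/2}e^{-c'zy}$ with $c'\ge\frac12$. These are bounded and holomorphic in $L^2(dy)$.

It follows that (\ref{eq:block}) extends holomorphically to $|\omega|<m/3$, where it is bounded by $C^{\ell+1}$. It is also $2\pi$-periodic in $\omega$. Shifting the contour bounds its $j$th Fourier coefficient by $C^{\ell+1}e^{-|j|m/4}$. For real phases, therefore,
\begin{equation}\label{eq:sup}
\sup|p_\ell^\omega-p_\ell^{\omega'}|\le C^{\ell+1}e^{-m/4}.
\end{equation}

Two tail bounds convert this into total variation. First, $\exp(\frac12U_t+\frac14\int_0^tU-\frac12t)$ is a positive local martingale by It\^o's formula. Since $p_\ell^\omega$ is dominated by the density of $\ell$ returns started from $\varpi_0$,
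\[
\int p_\ell^\omega\,e^{\sum|r_j|/2}\,dr\le2^\ell\,\ex\exp\Big(\frac14\int_0^{\ell\Delta}U\Big)\le C^{\ell+1}.
\]
By the Cauchy--Schwarz inequality, $\int(p_\ell^\omega)^{1/2}dr\le C^{\ell+1}$.

Second, let $\bar P=\int Q_r\,dr$, a positive kernel, and let $g(y)=y+2/s(2)$. Then
\[
g-\bar Pg\ge(1-e^{-\Delta})(y-1)+2s(y)/s(2)\ge cg .
\]
Hence $\int p_\ell^\omega\,dr\le\int\varpi_0\bar P^\ell g\le Ce^{-c\ell}$. Combining both bounds with (\ref{eq:sup}) gives
\[
\sum_{\ell\ge0}\int|p_\ell^\omega-p_\ell^{\omega'}|\,dr\le\sum_{\ell\ge0}\min\big(C^{\ell+1}e^{-m/8},Ce^{-c\ell}\big)\le Ce^{-c'm}.
\]
The first $n$ returns are a function of the first $n$ blocks and of independent uniform variables. This proves the lemma. \hfill$\square$

\section*{References}

\small

\begin{verse}

Aguilar, J.\ and Combes, J.M.\ (1971), A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, {\em Comm.\ Math.\ Phys.} {\bf 22}, 269--279.

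Anderson, T.W.\ (1955), The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, {\em Proc.\ Amer.\ Math.\ Soc.} {\bf 6}, 170--176.

Bandi, F.M.\ and Ren\`o, R.\ (2018), Nonparametric stochastic volatility, {\em Econometric Theory} {\bf 34}, 1207--1255.

Borcea, L., Druskin, V., Mamonov, A.V., Moskow, S.\ and Zaslavsky, M.\ (2020), Reduced order models for spectral domain inversion: embedding into the continuous problem and generation of internal data, {\em Inverse Problems} {\bf 36}, arXiv:1909.06460.

Comte, F.\ and Genon-Catalot, V.\ (2006), Penalized projection estimator for volatility density, {\em Scand.\ J.\ Statist.} {\bf 33}, 875--893.

Comte, F., Genon-Catalot, V.\ and Rozenholc, Y.\ (2010), Nonparametric estimation for a stochastic volatility model, {\em Finance Stoch.} {\bf 14}, 49--80.

Fan, J.\ (1991), On the optimal rates of convergence for nonparametric deconvolution problems, {\em Ann.\ Statist.} {\bf 19}, 1257--1272.

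Frame, D., He, R., Ipsen, I., Lee, D., Lee, D.\ and Rrapaj, E.\ (2018), Eigenvector continuation with subspace learning, {\em Phys.\ Rev.\ Lett.} {\bf 121}, 032501.

Genon-Catalot, V., Jeantheau, T.\ and Lar\'edo, C.\ (2000), Stochastic volatility models as hidden Markov models and statistical applications, {\em Bernoulli} {\bf 6}, 1051--1079.

Gobet, E., Hoffmann, M.\ and Rei\ss, M.\ (2004), Nonparametric estimation of scalar diffusions based on low frequency data, {\em Ann.\ Statist.} {\bf 32}, 2223--2253.

Hall, R.L.\ and Lucha, W.\ (2011), Geometric spectral inversion for singular potentials, arXiv:1111.1159.

Hansen, L.P.\ and Scheinkman, J.A.\ (1995), Back to the future: generating moment implications for continuous-time Markov processes, {\em Econometrica} {\bf 63}, 767--804.

Heston, S.L.\ (1993), A closed-form solution for options with stochastic volatility with applications to bond and currency options, {\em Rev.\ Financial Studies} {\bf 6}, 327--343.

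Kanaya, S.\ and Kristensen, D.\ (2016), Estimation of stochastic volatility models by nonparametric filtering, {\em Econometric Theory} {\bf 32}, 861--916.

Kato, T.\ (1976), {\em Perturbation Theory for Linear Operators}, second edition, Springer.

Marchenko, V.A.\ (1986), {\em Sturm--Liouville Operators and Applications}, Birkh\"auser.

Muckenhoupt, B.\ (1972), Hardy's inequality with weights, {\em Studia Math.} {\bf 44}, 31--38.

Nummelin, E.\ (1978), A splitting technique for Harris recurrent Markov chains, {\em Z.\ Wahrsch.\ Verw.\ Gebiete} {\bf 43}, 309--318.

Todorov, V.\ and Tauchen, G.\ (2012), Inverse realized Laplace transforms for nonparametric volatility density estimation in jump-diffusions, {\em J.\ Amer.\ Statist.\ Assoc.} {\bf 107}, 622--635.

Van Es, B., Spreij, P.\ and Van Zanten, H.\ (2003), Nonparametric volatility density estimation, {\em Bernoulli} {\bf 9}, 451--465.

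Van Es, B., Spreij, P.\ and Van Zanten, H.\ (2009), Nonparametric methods for volatility density estimation, arXiv:0910.5185.

Van Zanten, H.\ and Zareba, P.\ (2008), A note on wavelet density deconvolution for weakly dependent data, {\em Stat.\ Inference Stoch.\ Process.} {\bf 11}, 207--219.

\end{verse}

\end{document}
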